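\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\sumch}{\sum_{\mathrm{channels}}}
\allowdisplaybreaks

\title{On the Cauchy problem for finite temperature Bose gases:\\ a short proof of the Soffer--Tran theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thermal cloud of a condensed Bose gas is modeled by a quantum Boltzmann equation with two collision operators, $C_{12}$ and $C_{22}$, and with the Bogoliubov dispersion law. Soffer and Tran showed that the spatially homogeneous equation, with a constant condensate density and a low momentum cut-off in $C_{22}$, has a unique global classical nonnegative radial solution. We give a short, self-contained proof of their theorem. In the energy variable the collision operator splits into five channels, and the rate of each channel is at most a constant times the energy of the collision. This one inequality gives the mass bound, the propagation of moments and a stability estimate. The solution is then obtained from the Picard--Lindel\"of theorem and Gronwall's lemma. The proof also needs fewer moments of the initial datum, and no condition on their size.
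\end{abstract}

{\bf Keywords:} Quantum kinetic theory; Bose--Einstein condensate; quantum Boltzmann equation; Bogoliubov dispersion law; Cauchy problem.

\section{Introduction}

Boltzmann's kinetic description of a dilute gas was carried over to quantum particles by Nordheim \cite{Nordheim} and by Uehling and Uhlenbeck \cite{UU}. For bosons below the transition temperature, their equation has to be modified, since a Bose--Einstein condensate is present and the objects that collide are its quasiparticle excitations. The kinetic theory of this regime is due to Kirkpatrick and Dorfman \cite{KD} and to Zaremba, Nikuni and Griffin \cite{ZNG}; see also \cite{Eckern}. It couples a Gross--Pitaevskii equation for the condensate to a quantum Boltzmann equation for the thermal cloud. The latter contains an operator $C_{12}$, for collisions that involve the condensate, and an operator $C_{22}$, for collisions within the cloud.

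\bigskip
\noindent{\bf The homogeneous model}
\bigskip

We consider the model of Soffer and Tran \cite{ST}. The gas is spatially homogeneous, the condensate density is a constant $n_c>0$, and the density $f(t,p)=f(t,|p|)$ of the cloud solves
\begin{equation}\label{QB}
\partial_t f=Q[f]:=C_{12}[f]+C_{22}[f],\qquad f(0,p)=f_0(|p|),\qquad p\in\RR^3.
\end{equation}
Let $m$ be the particle mass, and let $b>0$ be the product of $n_c$ and the coupling constant. The energy of a quasiparticle is given by the Bogoliubov law
\begin{equation}\label{Bog}
\cE_p=\sqrt{\kappa_1|p|^2+\kappa_2|p|^4},\qquad \kappa_1=\frac bm,\quad \kappa_2=\frac1{4m^2}.
\end{equation}
A subscript $i$ on a function of $p$ means evaluation at $p_i$. With positive constants $\lambda_1$ and $\kappa_3$, the collision operators are
\begin{align}
C_{12}[f](p_1)={}&n_c\lambda_1\iint_{\RR^3\times\RR^3}\big[\mathcal B(p_1,p_2,p_3)-2\mathcal B(p_2,p_1,p_3)\big]\,dp_2\,dp_3,\label{C12}\\
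\mathcal B(p_1,p_2,p_3)={}&K^{12}(p_1,p_2,p_3)\,\delta(p_1-p_2-p_3)\,\delta(\cE_1-\cE_2-\cE_3)\big[f_2f_3-f_1(1+f_2+f_3)\big],\notag\\
C_{22}[f](p_1)={}&\kappa_3\iiint_{\RR_+^3}K^{22}(p_1,p_2,p_3,p_4)\,\frac{(\min_i|p_i|)\,|p_2||p_3||p_4|}{|p_1|}\,\delta(\cE_1+\cE_2-\cE_3-\cE_4)\notag\\
&\qquad\times\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]\,d|p_2|\,d|p_3|\,d|p_4|.\label{C22}
\end{align}
As in \cite[Theorem 1.1]{ST}, the radial expression \eqref{C22} is the definition of $C_{22}$. The transition probabilities are built from the coefficients $u_p,v_p>0$ given by
\[
u_p^2=\frac{|p|^2/(2m)+b+\cE_p}{2\cE_p},\qquad u_p^2-v_p^2=1.
\]
For a fixed cut-off $p_0>0$, they are $K^{12}=|A^{12}|^2$ and $K^{22}=|A^{22}|^2\,\mathbf 1_{\{\min_i|p_i|\ge p_0\}}$, where
\begin{align}
A^{12}&=(u_3-v_3)(u_1u_2+v_1v_2)+(u_2-v_2)(u_1u_3+v_1v_3)-(u_1-v_1)(u_2v_3+v_2u_3),\label{A12}\\
A^{22}&=u_1u_2u_3u_4+(u_1v_2+v_1u_2)(u_3v_4+v_3u_4)+v_1v_2v_3v_4.\notag
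\end{align}
The kernel $K^{12}$ has no cut-off and is invariant under $2\leftrightarrow3$. The kernel $K^{22}$ is invariant under $1\leftrightarrow2$, under $3\leftrightarrow4$ and under $(1,2)\leftrightarrow(3,4)$, and for some constant $\Gamma$ it satisfies
\begin{equation}\label{K22}
0\le K^{22}\le\Gamma\,\mathbf 1_{\{\min_i|p_i|\ge p_0\}}.
\end{equation}
Any measurable function of $|p_1|,\dots,|p_4|$ with these properties may replace $K^{22}$ below.

In the notation of \cite{ST}, $\mathbb L^1_{2k}(\RR^3)$ is the space $L^1(\RR^3,(1+\cE_p^k)\,dp)$. For real $k\ge0$ we write $X_k$ for its subspace of radial functions, with the equivalent norm
\[
\|f\|_k=\int_{\RR^3}|f(p)|\,(1+\cE_p)^k\,dp.
\]
Lemma \ref{Lem:Weak} shows that $Q$ maps $X_{k+1}$ into $X_k$.

\begin{definition}\label{Def}
A \emph{strong radial solution} of \eqref{QB} on $[0,T]$ is a function $f\in C([0,T],X_2)\cap C^1((0,T),X_1)$ such that $f(0)=f_0$ and $\partial_tf(t)=Q[f(t)]$ a.e.\ in $\RR^3$ for each $t\in(0,T)$.
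\end{definition}

The two operators have also been studied separately. Without a condensate and without a cut-off, \eqref{QB} becomes the Nordheim equation, which has global measure solutions \cite{Lu} and bounded solutions that blow up in finite time \cite{EV}. Models containing only $C_{12}$ were treated by Arkeryd and Nouri \cite{AN} and by Alonso, Gamba and Tran \cite{AGT}. More recent existence results concern wave kinetic equations, in which the lower order terms of the collision operators are dropped and the dispersion law is a power \cite{StT,HST}. For \eqref{QB} itself, the only proof of global existence and uniqueness known to us is that of \cite{ST}. It parametrizes the resonance manifolds and bounds surface integrals over them from above and from below. It then uses the dissipation coming from the lower bound to absorb the contribution of $C_{22}$, and concludes with a theorem on H\"older continuous vector fields that satisfy a sub-tangent condition. We prove the following statement without any of these steps.

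\begin{theorem}\label{Main}
Let $s>2$ be a real number and let $0\le f_0\in X_s$. There is a nonnegative function $f$, with
\begin{equation}\label{Reg}
f\in C([0,\infty),X_k)\cap C^1([0,\infty),X_{k-1})\qquad\text{for all }2\le k<s,
\end{equation}
which for every $T>0$ is the unique nonnegative strong radial solution of \eqref{QB} on $[0,T]$. Its energy $\int f\cE_p\,dp$ is constant, and $\sup_{t\in[0,T]}\|f(t)\|_s<\infty$ for every $T>0$.
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.1]{ST}. There, $n>1$ is an integer, $n^*>n+4$ is an odd integer, and $f_0\ge0$ is radial with $\int f_0\,dp$ and $\int f_0\cE_p^{n^*}dp$ below certain thresholds. The conclusion is that \eqref{QB} has a unique positive (that is, nonnegative) radial solution in
\[
C([0,T],\mathbb L^1_{2n}(\RR^3))\cap C^1((0,T),\mathbb L^1_{2n}(\RR^3)).
\]
Existence follows from \eqref{Reg} with $s=n^*$ and $k=n+1$. Uniqueness follows because, for $n\ge2$, every radial solution in this class satisfies Definition \ref{Def}. Thus $n^*>n+1$ suffices, and neither the parity condition nor the thresholds are needed. Strict positivity is also preserved; see Remark \ref{Rem:Pos}.
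\end{remark}

\begin{remark}
The key ingredient is Lemma \ref{Lem:Rate}. Up to symmetry, $Q$ contains five monomials in $f$. The lemma says that each of them comes with a rate at most $CH$, where $H$ is the total energy of the collision. After this lemma the kernels and the dispersion law play no further role, and the linear, quadratic and cubic terms are estimated together. No lower bound on a collision rate is used.
\end{remark}

\begin{remark}
The individual tools are classical. The reduction of an isotropic collision integral to the energy variable is standard \cite{ZLF,EV}; for three-wave operators see also \cite{AGT,StT}. Truncation combined with a moment inequality goes back to Povzner \cite{Povzner} and Arkeryd \cite{Arkeryd}. The cancellation in Proposition \ref{Prop:OneSide} is the one used for the Boltzmann equation by Di Blasio \cite{DiBlasio}; see also \cite{MW}. Rates bounded by an additive conserved quantity are a familiar hypothesis for coagulation--fragmentation equations \cite{BC} and in Kolokoltsov's theory of $k$-nary interactions \cite{Kol1,Kol2}, which is the general framework closest to our argument. The mass estimate, and the use of a one-sided Lipschitz condition for \eqref{QB}, are already in \cite{ST}. Our contribution is to show that all of \eqref{QB} obeys a single additive rate bound, and that this bound suffices. No result from these works is assumed in the proof.
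\end{remark}

The rest of the paper has two sections.
\begin{itemize}
\item Section \ref{Sec:QB} contains the estimates on $Q$.
\begin{itemize}
\item Section \ref{Sec:Energy} passes to the energy variable and proves the rate bound.
\item Section \ref{Sec:Mom} deduces the estimates for the mass, the energy and the higher moments.
\item Section \ref{Sec:Lip} deduces the Lipschitz estimates.
\end{itemize}
\item Section \ref{Sec:Proof} proves Theorem \ref{Main}.
\end{itemize}

\section{The quantum Boltzmann equation}\label{Sec:QB}

We write
\[
r=|p|,\qquad x=\cE_p,\qquad w=1+x,\qquad \epsilon=\frac{r^2}{2m},\qquad\text{so that}\quad x^2=\epsilon(\epsilon+2b),
\]
and regard radial functions as functions of $x\in(0,\infty)$. The letter $C$ denotes constants that depend only on the parameters of the model and on the exponents $k$ and $s$.

\subsection{The collision operators in the energy variable}\label{Sec:Energy}

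\subsubsection{Transition probabilities}

\begin{lemma}\label{Lem:K}
Let $\theta=\min\{1,r\}$. Then $K^{22}\le C\theta_1\theta_2\theta_3\theta_4$. If $x_1=x_2+x_3$, then $K^{12}\le C\theta_1\theta_2\theta_3$.
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{K22}. For the second, put $S=(u-v)^2$. Since $u^2+v^2=(\epsilon+b)/x$ and $2uv=b/x$, we have
\begin{equation}\label{S}
S=\frac\epsilon x=\sqrt{\frac{\epsilon}{\epsilon+2b}},\qquad \frac{S}{1-S^2}=\frac{x}{2b}.
\end{equation}
In particular $S$ increases with $x$, and $S\le C\theta$. From $u\mp v=S^{\pm1/2}$ we get
\[
2(u_iu_j+v_iv_j)=(S_iS_j)^{-1/2}+(S_iS_j)^{1/2},\qquad 2(u_iv_j+v_iu_j)=(S_iS_j)^{-1/2}-(S_iS_j)^{1/2},
\]
so \eqref{A12} becomes
\[
2A^{12}=\sqrt{S_1S_2S_3}\,\Big(3+\frac{S_2+S_3-S_1}{S_1S_2S_3}\Big).
\]
Let $x_1=x_2+x_3$ and set $q=S_1S_2+S_1S_3-S_2S_3$. Then $q\ge0$, because $S_1\ge S_2$. Insert the second identity of \eqref{S} in $x_2+x_3-x_1=0$ and clear denominators:
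\begin{align*}
0&=(1-S_1^2)(S_2+S_3)(1-S_2S_3)-S_1(1-S_2^2)(1-S_3^2)\\
&=(1+q)(S_2+S_3-S_1)-(3-q)S_1S_2S_3.
\end{align*}
The second equality is a polynomial identity. Hence $A^{12}=\frac{3+q}{1+q}\sqrt{S_1S_2S_3}$, and $K^{12}\le9S_1S_2S_3$.
\end{proof}

\subsubsection{Resonance manifolds}

Differentiating $x^2=\epsilon(\epsilon+2b)$ gives
\begin{equation}\label{Jac}
r\,dr=a\,dx,\qquad a:=\frac{mx}{\epsilon+b}\le m.
\end{equation}
On radial functions, therefore, $dp=\rho\,dx$ with $\rho=4\pi ra$.

In both terms of \eqref{C12}, integrating out $p_3$ sets $r_3=|p_1-p_2|$. Use spherical coordinates for $p_2$ with axis $p_1$, and replace the polar angle $\vartheta$ by $r_3$ through $r_3^2=r_1^2+r_2^2-2r_1r_2\cos\vartheta$. After integration in the azimuth, $dp_2$ becomes
\[
\frac{2\pi}{r_1}\,r_2r_3\,dr_2\,dr_3=\frac{2\pi}{r_1}\,a_2a_3\,dx_2\,dx_3,
\]
restricted to the set where $r_1,r_2,r_3$ satisfy the strict triangle inequalities. At resonance this restriction holds automatically. Indeed, if $x_1=x_2+x_3$, then $r_1>\max\{r_2,r_3\}$. Moreover $r/x=(\kappa_1+\kappa_2r^2)^{-1/2}$ is strictly decreasing, so
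\[
r_1=\frac{r_1}{x_1}x_2+\frac{r_1}{x_1}x_3<r_2+r_3.
\]
The case $x_2=x_1+x_3$ is the same. Define
\begin{align*}
W_{12}(x_1,x_2,x_3)&=8\pi^2n_c\lambda_1\,K^{12}\,a_1a_2a_3\;\delta(x_1-x_2-x_3),\\
W_{22}(x_1,x_2,x_3,x_4)&=4\pi\kappa_3\,K^{22}\,(\min\nolimits_ir_i)\,a_1a_2a_3a_4\;\delta(x_1+x_2-x_3-x_4).
\end{align*}
These are measures on $(0,\infty)^3$ and $(0,\infty)^4$. Each Dirac mass simply eliminates one variable, and any variable may be chosen. We have shown that
\begin{equation}\label{Strong}
\begin{aligned}
\rho_1Q[f](x_1)={}&\iint W_{12}(x_1,x_2,x_3)\big[f_2f_3-f_1(1+f_2+f_3)\big]\,dx_2\,dx_3\\
&+2\iint W_{12}(x_2,x_1,x_3)\big[f_2(1+f_1+f_3)-f_1f_3\big]\,dx_2\,dx_3\\
&+\iiint W_{22}\,\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]\,dx_2\,dx_3\,dx_4.
\end{aligned}
\end{equation}

\subsubsection{Collision rates and the weak formulation}

A \emph{channel} is one of the five rows of the table below. It consists of a measure $\mu$, a set $I$ of incoming indices, a set $O$ of outgoing indices, and a set $J\supset I$ that lists the factors of a monomial in $f$.
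\[
\begin{array}{c|c|c|c|c}
\text{channel}&\mu&I&O&J\\\hline
1&W_{12}&\{1\}&\{2,3\}&\{1\}\\
2&2W_{12}&\{1\}&\{2,3\}&\{1,2\}\\
3&W_{12}&\{2,3\}&\{1\}&\{2,3\}\\
4&\frac12W_{22}&\{1,2\}&\{3,4\}&\{1,2\}\\
5&W_{22}&\{1,2\}&\{3,4\}&\{1,2,3\}
\end{array}
\]
For a function $f$ and a set $L$ of indices, let $f_L=\prod_{l\in L}f_l$, with $f_\emptyset=1$. In each channel put
\[
H=\sum_{i\in I}x_i,\qquad \Delta\varphi=\sum_{i\in O}\varphi_i-\sum_{i\in I}\varphi_i,\qquad dp_J=\prod_{j\in J}dp_j.
\]
The measure $\mu$ is carried by the set where $\sum_{i\in O}x_i=H$, and on this set $x_i\le H$ for every $i$. Since $I\subset J$, the energy $H$ is a function of $(x_j)_{j\in J}$, and
\begin{equation}\label{Hw}
1+H\le w_I\le w_J.
\end{equation}

\begin{lemma}[Rate bound]\label{Lem:Rate}
In each channel, every measurable function $G\ge0$ of $(x_j)_{j\in J}$ satisfies
\[
\int G\,d\mu\le C\int G\,H\,dp_J.
\]
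\end{lemma}

\begin{proof}
Integrate $\mu$ over the variables outside $J$, and take the density of the result with respect to $dp_J=\prod_{j\in J}4\pi r_ja_j\,dx_j$. The factors $a_j$ with $j\in J$ cancel, and the others are at most $m$ by \eqref{Jac}. Up to a constant, the densities in channels 1 to 5 are therefore bounded by
\[
\int_0^H\frac{K^{12}}{r_1}\,dx_2,\qquad\frac{K^{12}}{r_1r_2},\qquad\frac{K^{12}}{r_2r_3},\qquad\int_0^H\frac{K^{22}\min_ir_i}{r_1r_2}\,dx_3,\qquad\frac{K^{22}\min_ir_i}{r_1r_2r_3}.
\]
In each case the one remaining energy is fixed by the resonance condition, and the density is zero if that energy is not positive. By Lemma \ref{Lem:K} the two integrands are bounded, and the other three expressions are at most $Cr_3$, $Cr_1$ and $Cr_4$ respectively. Finally, $r_i\le x_i/\sqrt{\kappa_1}\le CH$ by \eqref{Bog}.
\end{proof}

For $1\le R\le\infty$, let $Q_R$ be the operator obtained by discarding the collisions with $H>R$. That is, in \eqref{Strong} we multiply $W_{12}$ by the indicator that its first argument is at most $R$, and $W_{22}$ by $\mathbf 1_{\{x_1+x_2\le R\}}$. This preserves the symmetries of both measures, and $Q_\infty=Q$. Every monomial with a minus sign in \eqref{Strong} contains $f_1$. Hence
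\begin{equation}\label{Sign}
f\ge0\quad\Longrightarrow\quad Q_R[f]\ge0\ \text{ a.e.\ on }\{f=0\}.
\end{equation}

\begin{lemma}[Weak formulation]\label{Lem:Weak}
Let $k\ge0$. Let $f\in X_k$ if $R<\infty$, and $f\in X_{k+1}$ if $R=\infty$. Then the integrals defining $Q_R[f]$ converge absolutely a.e., and $Q_R[f]\in X_k$. For every measurable radial $\varphi$ with $|\varphi|\le w^k$,
\begin{equation}\label{Weak}
\int_{\RR^3}Q_R[f]\,\varphi\,dp=\sumch\int_{\{H\le R\}}f_J\,\Delta\varphi\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the truncated version of \eqref{Strong} by $\varphi_1$, integrate in $x_1$, and expand the brackets. After relabeling by the symmetries of the kernels, each term is a constant multiple of $\int_{\{H\le R\}}f_J\varphi_i\,d\mu$ for some channel and some index $i$. By \eqref{Hw} and Lemma \ref{Lem:Rate},
\[
\int_{\{H\le R\}}|f_J|\,w_i^k\,d\mu\le C\int|f_J|\,w_J^k\min\{R,w_J\}\,dp_J<\infty.
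\]
This proves the first two assertions and justifies the use of Fubini's theorem. Exchange $1\leftrightarrow2$ in the second line of \eqref{Strong}, and $(1,2)\leftrightarrow(3,4)$ in the gain term of the third. After symmetrizing, the left side of \eqref{Weak} equals
\[
\int\big[f_2f_3-f_1(1+f_2+f_3)\big](\varphi_1-\varphi_2-\varphi_3)\,dW_{12}
+\frac12\int f_1f_2(1+f_3+f_4)(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\,dW_{22},
\]
with both integrals taken over $\{H\le R\}$. By symmetry we may replace $f_2+f_3$ by $2f_2$ in the first, and $f_3+f_4$ by $2f_3$ in the second. This gives \eqref{Weak}.
\end{proof}

\subsection{Mass, energy and moment estimates}\label{Sec:Mom}

Write $M_k=\int_{\RR^3}fx^k\,dp$.

\begin{proposition}\label{Prop:Mom}
Let $s\ge1$, $R<\infty$ and $0\le f\in X_s$. Then, with $C$ independent of $R$,
\[
\int Q_R[f]\,x\,dp=0,\qquad\int Q_R[f]\,dp\le CM_1(1+M_0),\qquad\int Q_R[f]\,x^s\,dp\le CM_1(1+M_0)M_s.
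\]
\end{proposition}

\begin{proof}
We use \eqref{Weak} and Lemma \ref{Lem:Rate}. For $\varphi=x$ we have $\Delta\varphi=0$. For $\varphi=1$ we have $\Delta\varphi\le0$ except in channels 1 and 2. There $\Delta\varphi=1$ and $H=x_1$, so these channels contribute at most $CM_1$ and $CM_1M_0$.

For $\varphi=x^s$ we have $\Delta\varphi\le H^s-\sum_{i\in I}x_i^s$. The right side is a nonnegative function of the incoming energies, and it vanishes in channels 1 and 2. In the other channels, let $y\le z$ be the two incoming energies. By the mean value theorem,
\[
H\,(H^s-y^s-z^s)\le2z\cdot sy(2z)^{s-1}\le s2^s(yz^s+y^sz).
\]
Hence channels 3 and 4 contribute at most $CM_1M_s$, and channel 5 at most $CM_1M_sM_0$.
\end{proof}

\subsection{Lipschitz estimates for the collision operators}\label{Sec:Lip}

Given $f$ and $g$, put $h=f-g$. We will use the telescoping identity
\begin{equation}\label{Tele}
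f_J-g_J=\sum_{j\in J}h_jP_j,\qquad P_j=\prod_{l\in J,\ l<j}g_l\prod_{l\in J,\ l>j}f_l.
\end{equation}
Each $P_j$ has at most two factors.

\begin{proposition}\label{Prop:Lip}
Let $k\ge0$, $s>2$ and $R<\infty$. For radial $f$ and $g$, whenever the norms on the right are finite,
\begin{align}
\|Q[f]-Q[g]\|_k&\le C\,(1+\|f\|_{k+1}+\|g\|_{k+1})^2\,\|f-g\|_{k+1},\label{Lip}\\
\|Q_R[f]-Q_R[g]\|_k&\le CR\,(1+\|f\|_k+\|g\|_k)^2\,\|f-g\|_k,\label{LipR}\\
\|Q[f]-Q_R[f]\|_1&\le CR^{2-s}\,(1+\|f\|_s)^3.\label{Tail}
\end{align}
\end{proposition}

\begin{proof}
If $|\varphi|\le w^k$, then $|\Delta\varphi|\le4(1+H)^k\le4w_J^k$. Take the supremum over such $\varphi$ in \eqref{Weak} and apply Lemma \ref{Lem:Rate}. For every $R\le\infty$ this gives
\[
\|Q_R[f]-Q_R[g]\|_k\le C\sumch\int|f_J-g_J|\,w_J^k\min\{R,w_J\}\,dp_J.
\]
Together with \eqref{Tele}, this proves \eqref{Lip} and \eqref{LipR}. In the same way,
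\[
\|Q[f]-Q_R[f]\|_1\le C\sumch\int_{\{H>R\}}|f_J|\,w_J^2\,dp_J.
\]
On $\{H>R\}$ we have $w_J^2\le R^{2-s}w_J^s$, and \eqref{Tail} follows.
\end{proof}

\begin{proposition}[One-sided Lipschitz estimate]\label{Prop:OneSide}
For nonnegative $f,g\in X_2$,
\[
\int_{\RR^3}\big(Q[f]-Q[g]\big)\sgn(f-g)\,w\,dp\le C\,(1+\|f+g\|_2)^2\,\|f-g\|_1.
\]
\end{proposition}

\begin{proof}
Let $\varphi=w\sgn h$. We claim that in each channel, for every $j\in J$,
\begin{equation}\label{Cancel}
h_j\,\Delta\varphi\le4\,|h_j|\,w_{J\setminus\{j\}}\qquad\mu\text{-a.e.}
\end{equation}
Note that $|\Delta\varphi|\le\sum_{i\in I\cup O}w_i\le4+2H$. If $j\notin I$, then $1+H\le w_I\le w_{J\setminus\{j\}}$, and the claim follows. If $j\in I$, then $h_j\Delta\varphi$ contains the term $-h_j\varphi_j=-|h_j|w_j$. Bounding only the other terms in absolute value, we get
\[
h_j\,\Delta\varphi\le|h_j|\,(4+2H-2w_j)=2|h_j|\Big(1+\sum_{i\in I\setminus\{j\}}x_i\Big)\le2\,|h_j|\,w_{J\setminus\{j\}}.
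\]
This proves \eqref{Cancel}.

Now apply \eqref{Weak} to $f$ and $g$, subtract, and insert \eqref{Tele}. Since $0\le P_j\le(f+g)_{J\setminus\{j\}}$, we can use \eqref{Cancel}, and then Lemma \ref{Lem:Rate} with $H\le w_jw_{J\setminus\{j\}}$. The result is
\[
\int\big(Q[f]-Q[g]\big)\varphi\,dp\le C\sumch\sum_{j\in J}\int|h_j|\,w_j\prod_{l\in J\setminus\{j\}}(f_l+g_l)\,w_l^2\;dp_J.
\]
Each integral on the right equals $\|h\|_1\|f+g\|_2^{|J|-1}$, and $|J|\le3$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sec:Proof}

By Fubini's theorem, any $h\in C^1([0,T],X_1)$ has a representative that is absolutely continuous in $t$ for a.e.\ $p$. With $h^\pm=\max\{\pm h,0\}$, it therefore satisfies
\begin{equation}\label{Chain}
\partial_t|h|=\sgn(h)\,\partial_th,\qquad\partial_th^-=-\mathbf 1_{\{h<0\}}\,\partial_th\qquad\text{for a.e. }(t,p).
\end{equation}

\medskip\noindent{\bf Step 1: Stability and uniqueness.}
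Let $f,g\in C^1([0,T],X_1)$ be nonnegative, with $f(0)=g(0)$. Suppose that on $[0,T]$
\[
\|f+g\|_2\le N,\qquad\|\partial_tf-Q[f]\|_1+\|\partial_tg-Q[g]\|_1\le\eta.
\]
By \eqref{Chain} and Proposition \ref{Prop:OneSide},
\[
\|f(t)-g(t)\|_1\le\eta T+C(1+N)^2\int_0^t\|f(\tau)-g(\tau)\|_1\,d\tau.
\]
Gronwall's lemma gives
\begin{equation}\label{Stab}
\sup_{t\in[0,T]}\|f(t)-g(t)\|_1\le\eta\,T\,e^{C(1+N)^2T}.
\end{equation}
If $f$ is a strong radial solution, then $Q[f]\in C([0,T],X_1)$ by \eqref{Lip}, so $f\in C^1([0,T],X_1)$. Thus \eqref{Stab} applies with $\eta=0$ to any two nonnegative strong radial solutions, and they coincide.

\medskip\noindent{\bf Step 2: The truncated equation.}
Fix $R<\infty$. By \eqref{LipR}, the map $f\mapsto Q_R[f^+]$ is Lipschitz on bounded subsets of $X_s$. The Picard--Lindel\"of theorem gives a maximal solution $f^R\in C^1([0,T_R),X_s)$ of
\[
\partial_tf^R=Q_R\big[(f^R)^+\big],\qquad f^R(0)=f_0,
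\]
and $\|f^R(t)\|_s$ is unbounded on $[0,T_R)$ if $T_R<\infty$. By \eqref{Sign} and \eqref{Chain}, $\partial_t(f^R)^-\le0$. Hence $f^R\ge0$ and $\partial_tf^R=Q_R[f^R]$.

We apply Proposition \ref{Prop:Mom} to $f^R$. Its energy $M_1$ is constant, equal to $E:=\int f_0\,x\,dp$. Gronwall's lemma, applied first to $1+M_0$ and then to $M_s$, yields
\[
1+M_0(t)\le(1+M_0(0))\,e^{CEt},\qquad M_s(t)\le M_s(0)\exp\Big(CE\int_0^t(1+M_0(\tau))\,d\tau\Big).
\]
Since $\|f^R\|_s\le2^s(M_0+M_s)$, it follows that $T_R=\infty$ and that
\begin{equation}\label{Unif}
N_T:=\sup_{1\le R<\infty}\ \sup_{t\in[0,T]}\|f^R(t)\|_s<\infty\qquad\text{for every }T>0.
\end{equation}

\medskip\noindent{\bf Step 3: Removing the truncation.}
Fix $T>0$. By \eqref{Tail} and \eqref{Unif},
\begin{equation}\label{Defect}
\sup_{t\in[0,T]}\|\partial_tf^R-Q[f^R]\|_1\le C(1+N_T)^3R^{2-s}\longrightarrow0\qquad\text{as }R\to\infty.
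\end{equation}
By \eqref{Stab} with $N=2N_T$, the family $(f^R)$ is Cauchy in $C([0,T],X_1)$ as $R\to\infty$. H\"older's inequality
\[
\|h\|_k\le\|h\|_1^{\frac{s-k}{s-1}}\,\|h\|_s^{\frac{k-1}{s-1}},\qquad1\le k<s,
\]
and \eqref{Unif} show that it is also Cauchy in $C([0,T],X_k)$ for every $k<s$. As $T$ is arbitrary, we obtain a limit $f\ge0$ that lies in $C([0,\infty),X_k)$ for every $k<s$. It has energy $E$, and $\|f(t)\|_s\le N_T$ on $[0,T]$ by Fatou's lemma.

Since $s>2$, we have $f^R\to f$ in $C([0,T],X_2)$. By \eqref{Lip} and \eqref{Defect}, $\partial_tf^R\to Q[f]$ in $C([0,T],X_1)$. Therefore
\[
f(t)=f_0+\int_0^tQ[f(\tau)]\,d\tau,\qquad t\ge0.
\]
For $2\le k<s$, the integrand is continuous with values in $X_{k-1}$, again by \eqref{Lip}. Hence $f\in C^1([0,\infty),X_{k-1})$ and $\partial_tf=Q[f]$. This completes the proof of Theorem \ref{Main}.\qed

\begin{remark}\label{Rem:Pos}
For bounded radial $\varphi\ge0$ we have $\Delta\varphi\ge-\sum_{i\in I}\varphi_i$. By \eqref{Weak}, Lemma \ref{Lem:Rate} and \eqref{Hw},
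\[
\int Q[f]\,\varphi\,dp\ge-C(1+\|f\|_1)^2\int wf\varphi\,dp.
\]
Thus $\partial_tf\ge-C(1+N_T)^2wf$ on $[0,T]$, and so $f(t)\ge f_0\exp\big(-C(1+N_T)^2wt\big)$. In particular, the solution is strictly positive a.e.\ on the set where $f_0$ is.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGT} R.~Alonso, I.~M. Gamba, and M.-B. Tran.
The Cauchy problem and BEC stability for the quantum Boltzmann-Condensation system for bosons at very low temperature.
arXiv:1609.07467, 2016.

\bibitem{Arkeryd} L.~Arkeryd.
On the Boltzmann equation. I, II.
\emph{Arch. Rational Mech. Anal.}, 45:1--16 and 17--34, 1972.

\bibitem{AN} L.~Arkeryd and A.~Nouri.
Bose condensates in interaction with excitations: a kinetic model.
\emph{Comm. Math. Phys.}, 310:765--788, 2012.

\bibitem{BC} J.~M. Ball and J.~Carr.
The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation.
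\emph{J. Stat. Phys.}, 61:203--234, 1990.

\bibitem{DiBlasio} G.~Di~Blasio.
Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case.
\emph{Comm. Math. Phys.}, 38:331--340, 1974.

\bibitem{Eckern} U.~Eckern.
Relaxation processes in a condensed Bose gas.
\emph{J. Low Temp. Phys.}, 54:333--359, 1984.

\bibitem{EV} M.~Escobedo and J.~J.~L. Vel\'azquez.
Finite time blow-up and condensation for the bosonic Nordheim equation.
\emph{Invent. Math.}, 200:761--847, 2015.

\bibitem{HST} N.~G. Hien, G.~Staffilani, and M.-B. Tran.
Global time-analytic strong solutions for a class of 3-wave kinetic equations.
arXiv:2607.06836, 2026.

\bibitem{KD} T.~R. Kirkpatrick and J.~R. Dorfman.
Transport in a dilute but condensed nonideal Bose gas: kinetic equations.
\emph{J. Low Temp. Phys.}, 58:301--331, 1985.

\bibitem{Kol1} V.~N. Kolokoltsov.
Hydrodynamic limit of coagulation-fragmentation type models of $k$-nary interacting particles.
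\emph{J. Stat. Phys.}, 115:1621--1653, 2004.

\bibitem{Kol2} V.~N. Kolokoltsov.
\emph{Nonlinear Markov Processes and Kinetic Equations}.
Cambridge University Press, 2010.

\bibitem{Lu} X.~Lu.
On isotropic distributional solutions to the Boltzmann equation for Bose--Einstein particles.
\emph{J. Stat. Phys.}, 116:1597--1649, 2004.

\bibitem{MW} S.~Mischler and B.~Wennberg.
On the spatially homogeneous Boltzmann equation.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:467--501, 1999.

\bibitem{Nordheim} L.~W. Nordheim.
On the kinetic method in the new statistics and its application in the electron theory of conductivity.
\emph{Proc. Roy. Soc. London Ser. A}, 119:689--698, 1928.

\bibitem{Povzner} A.~Ya. Povzner.
On the Boltzmann equation in the kinetic theory of gases.
\emph{Mat. Sb. (N.S.)}, 58(100):65--86, 1962.

\bibitem{ST} A.~Soffer and M.-B. Tran.
On the dynamics of finite temperature trapped Bose gases.
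\emph{Adv. Math.}, 325:533--607, 2018. arXiv:1609.07686.

\bibitem{StT} G.~Staffilani and M.-B. Tran.
Finite time energy cascade for mixed 3- and 4-wave kinetic equations.
arXiv:2512.19531, 2025.

\bibitem{UU} E.~A. Uehling and G.~E. Uhlenbeck.
Transport phenomena in Einstein--Bose and Fermi--Dirac gases. I.
\emph{Phys. Rev.}, 43:552--561, 1933.

\bibitem{ZLF} V.~E. Zakharov, V.~S. L'vov, and G.~Falkovich.
\emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}.
Springer, 1992.

\bibitem{ZNG} E.~Zaremba, T.~Nikuni, and A.~Griffin.
Dynamics of trapped Bose gases at finite temperatures.
\emph{J. Low Temp. Phys.}, 116:277--345, 1999.

\end{thebibliography}

\end{document}
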